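\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Sc}{Sc}

\begin{document}

\title[A Short Proof of the Growth and Distortion Theorems]{A Short Proof of the Growth and Distortion Theorems for Slice Monogenic Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the sharp growth and distortion theorems of Ren and Wang for slice monogenic extensions of univalent functions, including the cases of equality. When complex scalars act on a Clifford algebra from the right, left multiplication by a paravector $x$ is $|x|$ times a unitary map. Hence the modulus at $x$ of the extension of any holomorphic function is a value of the modulus of that function on the circle of radius $|x|$. This replaces the representation formula and the norm computations of the earlier proofs.
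\end{abstract}
\maketitle

\section{Introduction}

The size of a normalized univalent function on the disc $\mathbb D=\{z\in\mathbb C:|z|<1\}$, and that of its derivative, are controlled by the rotations
$$K_\theta(z)=\frac{z}{(1-ze^{i\theta})^2},\qquad \theta\in\mathbb R,$$
of the Koebe function. The precise statement is classical \cite[Theorems 2.5--2.7]{Duren}.

\begin{theorem}[Growth and Distortion Theorems]\label{classical}
Suppose that $F:\mathbb D\to\mathbb C$ is univalent, $F(0)=0$ and $F'(0)=1$. If $|z|=r<1$, then
\begin{gather*}
\frac{r}{(1+r)^2}\le |F(z)|\le\frac{r}{(1-r)^2},\qquad
\frac{1-r}{(1+r)^3}\le |F'(z)|\le\frac{1+r}{(1-r)^3},\\
\frac{1-r}{1+r}\le\bigg|\frac{zF'(z)}{F(z)}\bigg|\le\frac{1+r}{1-r}.
\end{gather*}
If any of these bounds is attained at a point $z\ne0$, then $F=K_\theta$ for some $\theta$. Conversely, $K_\theta$ attains the upper bounds at $re^{-i\theta}$ and the lower bounds at $-re^{-i\theta}$.
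\end{theorem}

In several complex variables such estimates need further hypotheses, for instance starlikeness or convexity; see \cite{GK}. Other extensions of holomorphy to higher dimensions are the slice regular functions of Gentili and Struppa \cite{GS} and the slice monogenic functions of Colombo, Sabadini and Struppa \cite{CSS1,CSS2}. The latter are defined on domains in $\mathbb R^{n+1}$, such as the open unit ball $\mathbb B$, and take values in the Clifford algebra $\mathbb R_n$. Ren and Wang \cite[Theorem 1.2]{RW} showed that here Theorem \ref{classical} survives without loss.

\begin{theorem}[Ren--Wang]\label{main}
Let $F$ be as in Theorem \ref{classical}, with slice monogenic extension $f:\mathbb B\to\mathbb R_n$. If $x\in\mathbb B$ and $r=|x|$, then
\begin{gather}
\frac{r}{(1+r)^2}\le |f(x)|\le\frac{r}{(1-r)^2},\label{growth}\\
\frac{1-r}{(1+r)^3}\le |f'(x)|\le\frac{1+r}{(1-r)^3},\label{distortion}\\
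\frac{1-r}{1+r}\le\big|xf'(x)\ast f^{-\ast}(x)\big|\le\frac{1+r}{1-r}.\label{mixed}
\end{gather}
Any one of the six bounds is attained somewhere in $\mathbb B\setminus\{0\}$ if and only if there is a $\theta\in\mathbb R$ with $f(x)=x(1-xe^{i\theta})^{-\ast2}$ on $\mathbb B$.
\end{theorem}

The purpose of this note is to simplify the proof. Theorem \ref{classical} is the case $n=1$ and, as in \cite{RW}, we take it as known. The problem is to pass from the disc to the ball without changing the constants.

The earlier arguments start from the representation formula, which expresses $f(u+vJ)$, for a unit vector $J$, through $F(u+vi)$ and $F(u-vi)$. They then compute how $|f(u+vJ)|^2$ depends on $J$. Ren and Wang \cite[Proposition 3.1 and Lemma 3.2]{RW} expand it by means of inner and wedge products and arrive at a convex combination identity, which Wang \cite{Wang} carried over to the octonions. The simplest version known to us is that of Ren and Yang \cite[Lemma 3.1]{RY}, on which the recent paper \cite{YD} also relies. They write $f(u+vJ)=\alpha+J\beta$, factor out $\alpha$ when it is nonzero, expand $J$ in a basis, and find that the squared norm is an affine function of one coordinate of $J$. Its extrema therefore occur at $J=\pm i$. For quaternions, this conclusion is already in de Fabritiis, Gentili and Sarfatti \cite[Section 2]{dFGS}.

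Our proof omits this computation. It does not write $x$ as $u+vJ$, it does not use the representation formula, and no cross term has to be evaluated. We only note that $a\mapsto xa$ is a multiple of a unitary map, split $1$ into eigenvectors, and apply the Pythagorean theorem. The result, Lemma \ref{key}, transfers the upper bounds, the lower bounds and the cases of equality at the same time. It also shows that the quotient in \eqref{mixed} is defined, for which \cite{RW} appeals to the structure of zero sets of slice monogenic functions.

Estimating a function of a normal operator on its spectrum is, of course, a standard device. In slice analysis, the closest idea is that of Vasilescu, who treats a quaternion as a normal operator and recovers slice regularity from the analytic functional calculus \cite{V1}; see \cite{V2} for Clifford algebras. Our contribution is only the use of this point of view, with the complex structure given by right multiplication, to prove Theorem \ref{main}.

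Section \ref{prelim} contains the definitions needed to read Theorem \ref{main}, and Section \ref{monogenic} contains the proof. Section \ref{regular} records the quaternionic version. Section \ref{remarks} relates the argument to the identity of Ren and Wang and extends it beyond paravectors.

\section{Preliminaries}\label{prelim}

The material of this section is standard; see \cite[Chapter 2]{CSS2}.

The real associative algebra $\mathbb R_n$ has generators $e_1,\dots,e_n$ with $e_je_k+e_ke_j=-2\delta_{jk}$. It carries the Euclidean inner product $\langle\cdot,\cdot\rangle$ for which $1$ and the products $e_{j_1}\cdots e_{j_s}$, $j_1<\dots<j_s$, form an orthonormal basis. Let $a\mapsto\bar a$ be the real linear anti-automorphism with $\bar e_j=-e_j$, and put $\Sc(a)=\langle a,1\rangle$. Then $|a|^2=\Sc(a\bar a)=\Sc(\bar aa)$. A \emph{paravector} is an element $x$ of $\mathbb R^{n+1}=\operatorname{span}\{1,e_1,\dots,e_n\}$, and it satisfies $x\bar x=\bar xx=|x|^2$. Since $|xa|^2=\Sc(\bar a\bar xxa)$ and $|ax|^2=\Sc(ax\bar x\bar a)$, we have
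\begin{equation}\label{norm}
|xa|=|ax|=|x|\,|a|,\qquad x\in\mathbb R^{n+1},\ a\in\mathbb R_n.
\end{equation}

Let $\mathbb S$ be the unit sphere of $\operatorname{span}\{e_1,\dots,e_n\}$. The planes $\mathbb C_J=\mathbb R+\mathbb RJ$, $J\in\mathbb S$, are copies of the complex field, and they cover $\mathbb R^{n+1}$. We fix an arbitrary $i\in\mathbb S$ and identify $\mathbb C$ with $\mathbb C_i$.

Let $U$ be $\mathbb B$ or $\mathbb B\setminus\{0\}$. A function $g:U\to\mathbb R_n$ is \emph{slice monogenic} if, for each $J\in\mathbb S$, it is holomorphic as a map from $U\cap\mathbb C_J$ to the left $\mathbb C_J$-vector space $\mathbb R_n$. The identity theorem on the connected sets $U\cap\mathbb C_J$ gives the \emph{identity principle}: such a function is determined by its values on the interval $(0,1)$. The \emph{$\ast$-product} $g\ast h$ of two slice monogenic functions on $U$ is the slice monogenic function equal to $g(t)h(t)$ at all real $t\in U$.

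The \emph{slice monogenic extension} of a holomorphic function $G:\mathbb D\to\mathbb C$, $G(z)=\sum_{k\ge0}z^ka_k$, is
$$\ext(G)(x)=\sum_{k\ge0}x^ka_k,\qquad x\in\mathbb B.$$
By \eqref{norm} the series converges absolutely and locally uniformly. We have $\ext(G)=G$ on $\mathbb D$ and $x\ext(G)(x)=\ext(zG)(x)$. The \emph{slice derivative} is the derivative in the real direction, so $\ext(G)'=\ext(G')$.

Finally, let $h=\ext(H)$ and $H^c(z)=\overline{H(\bar z)}$. The \emph{conjugate} and the \emph{symmetrization} of $h$ are $h^c=\ext(H^c)$ and $h^s=\ext(HH^c)$. The latter has real coefficients, so it maps each $\mathbb B\cap\mathbb C_J$ into $\mathbb C_J$. The \emph{$\ast$-inverse}
$$h^{-\ast}(x)=h^s(x)^{-1}h^c(x)$$
is therefore defined, and holomorphic on each slice, away from the zeros of $h^s$. The symbol $h^{-\ast2}$ denotes the $\ast$-inverse of $h\ast h=\ext(H^2)$.

\section{Growth and Distortion Theorems for Slice Monogenic Functions}\label{monogenic}

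\begin{lemma}\label{key}
Let $G:\mathbb D\to\mathbb C$ be holomorphic. For every $x\in\mathbb B$ there is a $z\in\mathbb D$ with
$$|z|=|x|\qquad\text{and}\qquad|G(z)|=|\ext(G)(x)|.$$
\end{lemma}

\begin{proof}
Let $\mathbb C$ act on $\mathbb R_n$ by right multiplication. By \eqref{norm}, $i$ acts isometrically, so $\mathbb R_n$ with its Euclidean norm is a finite-dimensional complex Hilbert space (the Hermitian product is $\langle a,b\rangle+i\langle a,bi\rangle$). The map $a\mapsto xa$ is complex linear by associativity, and by \eqref{norm} it is $|x|$ times a unitary map. Since a unitary map has an orthonormal basis of eigenvectors, there are mutually orthogonal $w_1,\dots,w_m$ in this Hilbert space and $z_1,\dots,z_m\in\mathbb C$ with
$$1=\sum_jw_j,\qquad xw_j=w_jz_j,\qquad |z_j|=|x|.$$
Then $x^k=\sum_jw_jz_j^k$ for all $k\ge0$, and hence $\ext(G)(x)=\sum_jw_jG(z_j)$. By the Pythagorean theorem,
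\begin{equation}\label{mean}
|\ext(G)(x)|^2=\sum_j|w_j|^2|G(z_j)|^2,\qquad \sum_j|w_j|^2=1.
\end{equation}
Thus $|\ext(G)(x)|$ lies between the minimum and the maximum of $|G|$ on the circle $|z|=|x|$, and the intermediate value theorem provides $z$.
\end{proof}

\begin{corollary}\label{quotient}
Let $G,H:\mathbb D\to\mathbb C$ be holomorphic. Suppose that $H$ has no zeros in $\mathbb D\setminus\{0\}$ and that $G/H$ extends holomorphically to $\mathbb D$. Then
$$\ext(G)\ast\ext(H)^{-\ast}=\ext(G/H)\qquad\text{on }\mathbb B\setminus\{0\}.$$
\end{corollary}

\begin{proof}
By Lemma \ref{key}, $\ext(HH^c)$ has no zeros in $\mathbb B\setminus\{0\}$, so both sides are defined and slice monogenic there. At $t\in(0,1)$ the left side equals $G(t)|H(t)|^{-2}\overline{H(t)}=G(t)/H(t)$. Now use the identity principle.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The only zero of $F$ is a simple one at the origin. By Corollary \ref{quotient}, the functions estimated in \eqref{growth}, \eqref{distortion} and \eqref{mixed} are therefore $\ext(G)$ for
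$$G=F,\qquad G=F',\qquad G=zF'/F,$$
respectively. (In particular the third extends to $x=0$ with value $1$, which is how \eqref{mixed} is read there.) The same corollary, applied to the quotient $1/(1-ze^{i\theta})^2$, gives $x(1-xe^{i\theta})^{-\ast2}=\ext(K_\theta)(x)$.

Take one of the three functions $G$ and a point $x\in\mathbb B$, and let $z$ be given by Lemma \ref{key}. The two inequalities asserted for $\ext(G)$ at $x$ are then exactly those of Theorem \ref{classical} for $G$ at $z$, so they hold. If one of them is an equality and $x\neq0$, then $z\ne0$, whence $F=K_\theta$ and $f=\ext(K_\theta)$ for some $\theta$. Conversely, if $f=\ext(K_\theta)$, then $F=K_\theta$, and each of the six bounds is attained already in $\mathbb D\setminus\{0\}$.
\end{proof}

\section{Growth and Distortion Theorems for Slice Regular Functions}\label{regular}

Slice regular functions are defined as in Section \ref{prelim}, with the quaternions $\mathbb H$ in place of both $\mathbb R^{n+1}$ and $\mathbb R_n$, and with $\mathbb S=\{q\in\mathbb H:q^2=-1\}$. We thus also recover \cite[Theorems 4.7 and 4.8]{RW}.

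\begin{theorem}
Theorem \ref{main} holds for the slice regular extension of $F$ to the unit ball of $\mathbb H$, for every choice of $i\in\mathbb S$.
\end{theorem}

\begin{proof}
The algebra $\mathbb H$ is associative, and \eqref{norm} holds for all $x,a\in\mathbb H$. Hence Section \ref{monogenic} applies word for word.
\end{proof}

\section{Concluding remarks}\label{remarks}

The proof did not require us to find the eigenvectors, but doing so explains the earlier formulas. Let $x=u+vJ$ with $u,v\in\mathbb R$ and $J\in\mathbb S$, and put $w_\pm=\frac12(1\mp Ji)$. Then $w_++w_-=1$ and $Jw_\pm=\pm w_\pm i$, so $w_+$ and $w_-$ are orthogonal and $xw_\pm=w_\pm(u\pm vi)$. The equality
$$\ext(G)(x)=w_+G(u+vi)+w_-G(u-vi)$$
is the representation formula. Moreover $|w_\pm|^2=\frac14|i\pm J|^2=\frac12(1\pm\langle i,J\rangle)$, so \eqref{mean} becomes the convex combination identity of \cite[Lemma 3.2]{RW}. The cancellation of cross terms found there is the orthogonality of two eigenspaces.

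The only property of $x$ used in Lemma \ref{key}, apart from $|x|<1$, is that $|xa|=|x||a|$ for all $a$. This holds whenever $\bar xx$ is real, and in particular for every product of paravectors. Therefore \eqref{growth}--\eqref{mixed} remain true at all such $x$ with $|x|<1$, the three functions being defined by their power series. An example is $x=\frac14(1+e_1e_2)(1+e_3e_4)\in\mathbb R_4$. Here $x+\bar x$ is not real, so $x$ cannot be written as $u+vJ$ with $\bar J=-J$, and it lies outside the scope of the arguments in \cite{RW,RY}.

\end{document}
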